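\documentclass[preprint,authoryear,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{remi}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tod}{\xrightarrow{\ \mathcal D\ }}

\begin{document}
\begin{frontmatter}

\title{Short proofs of the limit theorems for subcritical Galton Watson processes
with correlated immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{Y_t,\ t\in\Z\}$ be a subcritical Galton Watson process whose immigration is
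stationary and strongly mixing. Boubacar Ma\"{\i}nassara and Rabehasaina estimated its
reproduction rate in two settings. When the immigration covariances vanish beyond a
known lag, they obtained asymptotic normality. For general covariances, they obtained
convergence in quadratic mean at speed $1/\ln n$ and a two term expansion. We give one
short proof of these three results. It rests on the fact that extinction makes the
observed process itself strongly mixing. The argument also corrects the closed form of
the variance in the expansion, which is a multiple of the sum of the squared
autocovariances.
\end{abstract}
\end{frontmatter}

\section{Introduction}

For a subcritical Galton Watson process with independent immigration, conditional least
squares estimation of the reproduction and immigration means goes back to \cite{KN78}.
The process satisfies an autoregression of order one, a viewpoint developed in
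\cite{V82} and, for integer valued time series, in \cite{AOA87}. These estimators are
in general inconsistent once the immigration is correlated. \cite{BR24}, referred to
below as BR, introduced two replacements. The first is a ratio of sample
autocovariances at fixed lags, and it is asymptotically normal (BR, Theorems 4.2 and
4.3). The second is a regularized logarithm of the sample autocovariance at a lag of
order $\ln n$. It converges in quadratic mean and admits a two term expansion (BR,
Theorems 6.1 and 6.2).

The proofs in BR, which are the only ones we know, use the mixing of the immigration
alone. Products of population sizes are therefore expanded into contributions of
successive immigrants. These expansions are truncated, the theorems of \cite{H84} and
\cite{FZ05} are applied, and the truncation is removed. The growing lag also calls for
a long term by term computation of covariances and for bounds on two derivatives of the
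regularization.

The purpose of this paper is to prove the same theorems without these steps. Three
observations suffice.
\begin{itemize}
\item A copy of the process restarted from $0$ coincides with the original as soon as
the descendants of the discarded individuals have died out. So $\{Y_t\}$ is strongly
mixing, and no expansion or truncation is needed.
\item The second estimator depends essentially on a \emph{centered} sample
autocovariance. Its limiting variance follows by cutting a product of four centered
variables at one gap.
\item The regularization keeps the estimator bounded, and it is inactive outside an
event of polynomially small probability. It never has to be differentiated.
\end{itemize}

The tools are not new. Transferring mixing from an exogenous input to an iteration by a
restart coupling is the method of \cite{T23} and \citet[Lemma 1.2]{L24}, and Step 2 of
Appendix \ref{app:mix} is their argument applied to the present model. The stationary
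process is built by the monotone scheme of \cite{L62}. Its moments were studied, for
independent immigration, by \cite{KW21}. The central limit theorem comes from the
blocks of \cite{B27}. The limiting variance is the large lag form of the formula of
\cite{B46}, and limit theorems for autocovariances at growing lags were given in other
frameworks by \cite{K97} and \cite{W09}. Our contribution is the reduction of the
theorems of BR to these arguments, all of which are written out. Beyond textbook facts,
the proofs of the theorems use only the covariance inequality of \cite{D68}.

Two closed formulas in BR have to be corrected, as explained in Remarks \ref{rem:Xi}
and \ref{rem:var}. Their estimation of the asymptotic covariance matrix (BR, Section 5)
is a separate matter which we do not revisit.

Section \ref{sec:model} fixes the notation and Section \ref{sec:prelim} states three
preliminary results. Sections \ref{sec:ult} and \ref{sec:gen} deal with the two
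estimators. The proofs are gathered in Appendix \ref{sec:app}.

\section{Model, notation and assumptions}\label{sec:model}

The observations come from the stationary solution of
\begin{equation}\label{model}
Y_{t+1}=\sum_{i=1}^{Y_t}\xi_{t+1,i}+\epsilon_{t+1},\qquad t\in\Z .
\end{equation}
All these variables take values in $\N=\{0,1,\dots\}$. The $\xi_{t,i}$ are independent
copies of a variable $\xi$ with mean $\lambda_0\in(0,1)$. They are independent of the
strictly stationary sequence $\{\epsilon_t\}$, which has mean $m_0>0$ and covariances
$\nu_h:=\Cov(\epsilon_0,\epsilon_h)$. For a stationary sequence $\{U_t\}$, put
\[
\alpha_U(h):=\sup\big\{|\PP(A\cap B)-\PP(A)\PP(B)| :\
A\in\sigma(U_t,\,t\le 0),\ B\in\sigma(U_t,\,t\ge h)\big\}.
\]
The following two assumptions of BR are in force throughout, for some $\beta>2$.
\begin{itemize}
\item[\bf (A1):] $\sum_{h\ge0}\lambda_0^{-h}\alpha_\epsilon(h)^{1-2/\beta}<\infty$.
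\item[\bf (A2):] $\|\xi\|_{2\beta}<\infty$ and $\|\epsilon_0\|_{2\beta}<\infty$.
\end{itemize}
Their covariance condition {\bf (A3)} will not be needed. We write
\[
C_1:=\frac{m_0}{1-\lambda_0},\qquad X_t:=Y_t-C_1,\qquad
\gamma(h):=\Cov(Y_0,Y_h),\qquad u_k:=\E(Y_0Y_{k+1}),\quad k\ge-1,
\]
and, for the empirical quantities,
\[
\bar Y_n:=\frac1n\sum_{t=1}^nY_t,\qquad
\bar Y_{l,n}:=\frac1n\sum_{t=1}^nY_tY_{t+l},\qquad
\hat\gamma_n(l):=\bar Y_{l,n}-\bar Y_n^2 .
\]
The letter $K$ denotes a finite constant that may change from line to line. It never
depends on $n$, on a lag or on a time index.

Davydov's inequality is used in the following form. If $U$ and $V$ are measurable with
respect to two $\sigma$-fields with strong mixing coefficient $\alpha$, and if
$p,q\in(1,\infty]$ satisfy $1/p+1/q<1$, then
\begin{equation}\label{davydov}
|\Cov(U,V)|\le K\,\alpha^{1-1/p-1/q}\,\|U\|_p\|V\|_q
\end{equation}
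with an absolute constant $K$. Complex variables are covered by taking real and
imaginary parts.

\section{Preliminary results}\label{sec:prelim}

\subsection{Mixing of the process $\{Y_t,\ t\in\Z\}$}

\begin{prop}[Stationarity, moments and mixing]\label{prop:mix}
Equation \eqref{model} has a unique stationary solution. It satisfies $\E Y_0=C_1$,
$\|Y_0\|_{2\beta}<\infty$ and
\begin{equation}\label{mix}
\alpha_Y(h)\le\alpha_\epsilon(s+1)+C_1\lambda_0^{h-s},\qquad 0\le s\le h .
\end{equation}
\end{prop}
This is proved in Appendix \ref{app:mix}. By {\bf (A1)} we have
$\alpha_\epsilon(h)\le K\lambda_0^h$, so the choice $s=\lfloor h/2\rfloor$ gives
\begin{equation}\label{rho}
\alpha_Y(h)\le\alpha_Y(h)^{1-2/\beta}\le K\rho^h,\qquad
\rho:=\lambda_0^{1/2-1/\beta}<1 .
\end{equation}
By H\"older's inequality, a product of $i$ variables $X_t$ is bounded in
$\mathbb L^{2\beta/i}$. Hence \eqref{davydov} yields, for $t_1\le\dots\le t_d$ and
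$1\le i<d\le4$,
\begin{equation}\label{cut}
\big|\Cov\big(X_{t_1}\cdots X_{t_i},\,X_{t_{i+1}}\cdots X_{t_d}\big)\big|
\le K\rho^{\,t_{i+1}-t_i}.
\end{equation}
In particular $|\gamma(h)|\le K\rho^{|h|}$ and $\E(\bar Y_n-C_1)^2\le K/n$.

The next lemma, proved in Appendix \ref{app:clt}, serves for both fixed and growing
lags.

\begin{lemm}\label{lem:clt}
Let $W_{n,t}=f_n(Y_t,\dots,Y_{t+l_n})$ be real and centered, with
$l_n=\mathrm O(\ln n)$ and $\sup_n\|W_{n,0}\|_\beta<\infty$. Suppose that
$c_n(h):=\E(W_{n,0}W_{n,h})$ tends to a limit $c(h)$ for each $h\in\Z$, and that
$\sum_h\sup_n|c_n(h)|<\infty$. Then, with $v:=\sum_{h\in\Z}c(h)$,
\[
\frac1n\,\E\Big(\sum_{t=1}^nW_{n,t}\Big)^2\longrightarrow v
\qquad\text{and}\qquad
\frac1{\sqrt n}\sum_{t=1}^nW_{n,t}\tod\mathcal N(0,v).
\]
\end{lemm}

\subsection{Autocovariances of the process $\{Y_t,\ t\in\Z\}$}

For $k\in\N$, set
\[
\chi_k:=-\sum_{i\ge0}\lambda_0^i\nu_{k+1+i},\qquad
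\Xi_k:=\sum_{j=0}^k\lambda_0^{-j}\chi_j-\lambda_0\gamma(0).
\]
The identities below appear in BR, Corollary 3.2. A direct proof is given in Appendix
\ref{app:cov}.

\begin{lemm}\label{lem:cov}
For all $k\in\N$,
\begin{equation}\label{gamma}
\gamma(k+1)=\lambda_0\gamma(k)-\chi_k=-\lambda_0^k\,\Xi_k .
\end{equation}
The sequence $\Xi_k$ has a finite limit $\Xi$, and
\begin{equation}\label{tail}
|\Xi-\Xi_k|\le K\sum_{h>k}\lambda_0^{-h}|\nu_{h+1}|<\infty .
\end{equation}
Moreover $\sum_{h\in\Z}\gamma(h)>0$.
\end{lemm}

\section{Ultimately uncorrelated immigration}\label{sec:ult}

This section works under the following additional assumption.
\begin{itemize}
\item[$\mathbf{(A3)_1}$:] There is a known $k_0\ge1$ such that $\nu_h=0$ for
$h\ge k_0$.
\end{itemize}
Put
\[
\mathcal Y_t:=(Y_t,\ Y_tY_{t+k_0-1},\ Y_tY_{t+k_0})',\qquad
\mu:=\E\mathcal Y_0=(C_1,u_{k_0-2},u_{k_0-1})'.
\]
The estimators of $(\lambda_0,m_0)$ are
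$(\hat R_{k_0,n},\hat M_{k_0,n})':=\varphi(\bar Y_n,\bar Y_{k_0-1,n},\bar Y_{k_0,n})$,
where
\[
\varphi(a,b,c):=\left(\frac{a^2-c}{a^2-b},\ a\Big(1-\frac{a^2-c}{a^2-b}\Big)\right)',
\qquad a^2\ne b .
\]
As in BR, where $\varphi$ and its gradient are evaluated at $\mu$, this point is
understood to lie in the domain of $\varphi$. This means that $\gamma(k_0-1)\neq0$.

\begin{theorem}[Consistency and asymptotic normality]\label{thm:fixed}
Under {\bf (A1)}, {\bf (A2)} and $\mathbf{(A3)_1}$, the series
$\mathfrak S_{k_0}:=\sum_{h\in\Z}\Cov(\mathcal Y_0,\mathcal Y_h)$ converges absolutely
to a nonzero matrix, and
\begin{equation}\label{cltvec}
\frac1{\sqrt n}\sum_{t=1}^n(\mathcal Y_t-\mu)\tod\mathcal N(0,\mathfrak S_{k_0}).
\end{equation}
Furthermore $(\hat R_{k_0,n},\hat M_{k_0,n})\to(\lambda_0,m_0)$ almost surely, and
\[
\sqrt n\,\big(\hat R_{k_0,n}-\lambda_0,\ \hat M_{k_0,n}-m_0\big)'\tod
\mathcal N\big(0,\ \nabla\varphi(\mu)'\,\mathfrak S_{k_0}\nabla\varphi(\mu)\big).
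\]
\end{theorem}
This statement gathers Proposition 4.1 and Theorems 4.2 and 4.3 of BR. Its proof is in
Appendix \ref{app:fixed}.

\section{General correlated immigration}\label{sec:gen}

We now drop $\mathbf{(A3)_1}$. From Assumptions {\bf (A5)}--{\bf (A7)} of BR we keep
only what they say about the true parameter. There are known positive constants
$\lambda_-$, $K_m$ and $C_Y$ such that
\begin{itemize}
\item[\bf (A5):] $\lambda_0\ge\lambda_-$,
\item[\bf (A6):] $|\Xi|\ge K_m$,
\item[\bf (A7):] $\|Y_0\|_2\le C_Y$.
\end{itemize}

\begin{remi}\label{rem:Xi}
BR state {\bf (A6)} through a closed form for $\Xi$, and use it only as the bound
above. As computed in Appendix \ref{app:rem},
\begin{equation}\label{Xi}
\Xi=-\frac{\lambda_0}{1-\lambda_0^2}
\Big(\frac{m_0\Var\xi}{1-\lambda_0}+\sum_{j\in\Z}\lambda_0^{-j}\nu_j\Big).
\end{equation}
Their formula has $1+\lambda_0$ in place of $1-\lambda_0$ in the first term, which
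should be read as a misprint.
\end{remi}

Let $G$ be a bounded measurable function with compact support, equal to $1$ on
$[0,\max(C_Y,C_Y^2)]$. Let $\varpi:[0,\infty)\to[0,1]$ be measurable, equal to $1$ on
$[1,\infty)$, and such that $\varpi(x)\le Kx$. The twice differentiable functions of BR
have these properties. Take
\begin{equation}\label{kn}
k_n:=\lfloor c\ln n\rfloor,\qquad 0<c<-\frac1{2\ln\lambda_-}.
\end{equation}
For $n$ so large that $k_n\ge1$, the estimator of $\ln\lambda_0$ is
\[
\hat S_n:=G(\bar Y_n)\,G(\bar Y_{k_n+1,n})\,
\varpi\!\left(\frac{2|\hat\gamma_n(k_n+1)|}{K_m\lambda_-^{k_n}}\right)
\frac{\ln|\hat\gamma_n(k_n+1)|}{k_n},
\]
with $\hat S_n:=0$ if $\hat\gamma_n(k_n+1)=0$. The next two results are Theorems 6.1
and 6.2 of BR. The first comes with the exact constant, and the second with the
corrected variance.

\begin{theorem}[Convergence in quadratic mean]\label{thm:L2}
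Assume {\bf (A1)}, {\bf (A2)}, {\bf (A5)}--{\bf (A7)} and \eqref{kn}. Then
$k_n(\hat S_n-\ln\lambda_0)\to\ln|\Xi|$ in $\mathbb L^2$. In particular
\[
\|\hat S_n-\ln\lambda_0\|_2=\mathrm O(1/\ln n),
\]
and $e^{\hat S_n}\to\lambda_0$ and $\bar Y_n(1-e^{\hat S_n})\to m_0$ in probability.
\end{theorem}

\begin{theorem}[Two term expansion]\label{thm:exp}
Assume in addition that $\nu_h=\mathrm O(\zeta^h)$ for some $\zeta\in(0,\lambda_-)$,
and that $c>-1/(2\ln\zeta)$. Then
\begin{equation}\label{expansion}
\hat S_n-\ln\lambda_0=\frac{\ln|\Xi|}{k_n}+\frac{Z_n}{\sqrt n\,k_n\lambda_0^{k_n}},
\qquad Z_n\tod\mathcal N(0,\sigma),
\end{equation}
where the variance is $\sigma=\tau^2/\Xi^2$, with $\tau^2:=\sum_{h\in\Z}\gamma(h)^2$.
\end{theorem}

\begin{remi}\label{rem:var}
BR write the variance as $V'\mathfrak SV$, where
\[
V:=\frac{(2C_1,-1)'}{|\Xi|},\qquad
\mathfrak S:=\lim_{n\to\infty}\frac1n
\Var\Big(\sum_{t=1}^n(Y_t,\ Y_tY_{t+k_n+1})'\Big).
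\]
This agrees with Theorem \ref{thm:exp}. Indeed, Appendix \ref{app:rem} shows that
\begin{equation}\label{Sigma}
\mathfrak S=\begin{pmatrix}\Gamma&2C_1\Gamma\\ 2C_1\Gamma&4C_1^2\Gamma+\tau^2\end{pmatrix},
\qquad \Gamma:=\sum_{h\in\Z}\gamma(h),
\end{equation}
so that $V'\mathfrak SV=\tau^2/\Xi^2$. However, the entries of $\mathfrak S$ displayed
in Theorem 6.2 of the arXiv text of BR are not correct. Take Bernoulli$(1/2)$
reproduction and i.i.d.\ Poisson$(1)$ immigration, for which $C_1=2$,
$\gamma(h)=2^{1-|h|}$ and $\Xi=-1$. Their entries give $\mathfrak S_{11}=-4$ and a
negative value of $V'\mathfrak SV$. The correct values are $\mathfrak S_{11}=6$ and
$\sigma=20/3$.
\end{remi}

Both theorems are deduced in Appendix \ref{app:main} from the following result, which
is proved in Appendix \ref{app:grow}.

\begin{prop}\label{prop:grow}
If $l_n\to\infty$ and $l_n=\mathrm O(\ln n)$, then
$\sqrt n\,(\hat\gamma_n(l_n)-\gamma(l_n))$ is bounded in $\mathbb L^1$ and converges in
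distribution to $\mathcal N(0,\tau^2)$.
\end{prop}

\appendix
\renewcommand{\thesection}{\Alph{section}}
\section{Appendix: Proofs of the main results}\label{sec:app}

\subsection{Proof of Proposition \ref{prop:mix}}\label{app:mix}

For $s\le t$, let $F_{s,t}(y)$ be the value at time $t$ of the recursion \eqref{model}
started from $y\in\N$ at time $s$, and put $Y^s_t:=F_{s,t}(0)$. The map $F_{s,t}$ is
nondecreasing and depends only on $(\epsilon_r,\xi_{r,\cdot})_{s<r\le t}$. Since
$F_{s,t}(y)$ is independent of $\xi_{t+1,\cdot}$, induction gives
\begin{equation}\label{mean}
\E F_{s,t}(y)=y\lambda_0^{t-s}+C_1(1-\lambda_0^{t-s}).
\end{equation}

\paragraph{$\diamond$ Step 1: construction and moments}
Let $p=2\beta$ and fix $a\in(\lambda_0,1)$. The law of large numbers in $\mathbb L^p$
gives $\|\xi_{0,1}+\dots+\xi_{0,y}\|_p/y\to\lambda_0$. So there is $b<\infty$ with
$\|\xi_{0,1}+\dots+\xi_{0,y}\|_p\le ay+b$ for all $y\in\N$. Conditioning on $Y_t^s$ and
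using Minkowski's inequality, we get
\[
\|Y^s_{t+1}\|_p\le a\|Y^s_t\|_p+b+\|\epsilon_0\|_p .
\]
Thus $\sup_{s\le t}\|Y^s_t\|_p<\infty$. As $Y^{s-1}_t=F_{s,t}(\epsilon_s)\ge Y^s_t$,
the integers $Y_t^s$ increase, as $s\to-\infty$, to a limit $Y_t\in\mathbb L^p$. This
limit solves \eqref{model} and has mean $C_1$ by \eqref{mean}. It is a fixed function
of $(\epsilon_{t-r},\xi_{t-r,\cdot})_{r\ge0}$, hence stationary.

If $\{Y'_t\}$ is any stationary solution, then $F_{s,t}(0)\le Y_t'\le F_{s,t}(y)$ on
$\{Y'_s\le y\}$. By \eqref{mean},
$\PP(Y'_t\ne Y^s_t)\le\PP(Y'_0>y)+y\lambda_0^{t-s}$. Letting $s\to-\infty$ and then
$y\to\infty$ gives $Y'_t=Y_t$ almost surely.

\paragraph{$\diamond$ Step 2: mixing}
Let $A\in\sigma(Y_t,\,t\le0)$ and $B=\{(Y_t)_{t\ge h}\in D\}$, and put
$B^s:=\{(Y^s_t)_{t\ge h}\in D\}$. The two processes obey the same recursion, so they
agree at all times $t\ge h$ if they agree at time $h$. Since $Y_h-Y_h^s$ is a
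nonnegative integer,
\[
|\Cov(\ind_A,\ind_B-\ind_{B^s})|\le\PP(Y_h\ne Y^s_h)\le\E(Y_h-Y^s_h)
=C_1\lambda_0^{h-s}.
\]
The event $A$ is determined by $(\epsilon_t,\xi_{t,\cdot})_{t\le0}$, and $B^s$ by
$(\epsilon_t,\xi_{t,\cdot})_{t>s}$. Let $\mathcal H$ be the $\sigma$-field generated by
all the $\xi_{t,i}$. It is independent of the immigration, so
\[
|\PP(A\cap B^s\mid\mathcal H)-\PP(A\mid\mathcal H)\PP(B^s\mid\mathcal H)|
\le\alpha_\epsilon(s+1).
\]
The variables $\PP(A\mid\mathcal H)$ and $\PP(B^s\mid\mathcal H)$ are functions of
disjoint families of the $\xi_{t,i}$, hence independent. Taking expectations gives
$|\Cov(\ind_A,\ind_{B^s})|\le\alpha_\epsilon(s+1)$, and \eqref{mix} follows. \qed

\subsection{Proof of Lemma \ref{lem:clt}}\label{app:clt}

For every finite $I\subset\Z$ we have $\E(\sum_{t\in I}W_{n,t})^2\le K|I|$. For any
integers $p=p_n\to\infty$, dominated convergence gives
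\begin{equation}\label{var}
\frac1p\,\E\Big(\sum_{t=1}^pW_{n,t}\Big)^2
=\sum_{|h|<p}\Big(1-\frac{|h|}p\Big)c_n(h)\longrightarrow v .
\end{equation}
The choice $p=n$ is the first claim. For the second, take $q=\lceil(\ln n)^2\rceil$,
$p=q^2$ and $r=\lfloor n/(p+q)\rfloor$, and form the blocks
\[
B_j:=\frac1{\sqrt n}\sum_{t=1}^pW_{n,(j-1)(p+q)+t},\qquad 1\le j\le r .
\]
Since $rp/n\to1$, only $\mathrm o(n)$ indices of $\{1,\dots,n\}$ are left out. Hence
$n^{-1/2}\sum_{t\le n}W_{n,t}-\sum_jB_j\to0$ in $\mathbb L^2$.

Fix $\theta\in\R$. The $B_j$ are identically distributed, and consecutive ones depend
on stretches of $\{Y_t\}$ at distance at least $q-l_n$. Detaching one block at a time
by \eqref{rho} and \eqref{davydov} for bounded variables, we obtain
\[
\Big|\E e^{\mathrm i\theta(B_1+\dots+B_r)}-\big(\E e^{\mathrm i\theta B_1}\big)^r\Big|
\le Kn\rho^{\,q-l_n}\longrightarrow0 .
\]
Let $b=\min(\beta,3)>2$. Minkowski's inequality gives
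$r\,\E|B_1|^b\le Kp^bn^{1-b/2}\to0$, and \eqref{var} gives $r\,\E B_1^2\to v$. Since
$|e^{\mathrm ix}-1-\mathrm ix+x^2/2|\le|x|^b$, it follows that
$r(\E e^{\mathrm i\theta B_1}-1)\to-\theta^2v/2$. Therefore
$(\E e^{\mathrm i\theta B_1})^r\to e^{-\theta^2v/2}$. \qed

\subsection{Proof of Lemma \ref{lem:cov}}\label{app:cov}

Write \eqref{model} as $X_t=\lambda_0X_{t-1}+e_t$, where
\[
e_t:=M_t+\epsilon_t-m_0,\qquad M_t:=\sum_{i=1}^{Y_{t-1}}(\xi_{t,i}-\lambda_0).
\]
Given the whole immigration sequence and $(\xi_{s,\cdot})_{s<t}$, the variable $M_t$ is
centered with variance $Y_{t-1}\Var\xi$. So the $M_t$ are orthogonal to each other and
to every $\epsilon_s$. Consequently
\begin{equation}\label{AR}
X_t=\sum_{i\ge0}\lambda_0^ie_{t-i}\quad\text{in }\mathbb L^2,\qquad
\Cov(e_0,e_h)=\nu_h+\ind_{\{h=0\}}C_1\Var\xi .
\end{equation}
Hence $\gamma(k+1)-\lambda_0\gamma(k)=\Cov(X_0,e_{k+1})=-\chi_k$. Dividing by
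$\lambda_0^k$ and telescoping proves \eqref{gamma}.

By \eqref{davydov}, {\bf (A1)} and {\bf (A2)}, the series
$\sum_{h\ge0}\lambda_0^{-h}|\nu_h|$ converges. The existence of $\Xi$ and the bound
\eqref{tail} then follow from
\[
\sum_{j>k}\lambda_0^{-j}|\chi_j|
\le\sum_{i\ge0}\lambda_0^{2i}\sum_{j>k}\lambda_0^{-(i+j)}|\nu_{i+j+1}|
\le\frac1{1-\lambda_0^2}\sum_{h>k}\lambda_0^{-h}|\nu_{h+1}| .
\]
Finally, \eqref{AR} gives
$(1-\lambda_0)^2\sum_{h\in\Z}\gamma(h)=C_1\Var\xi+\sum_{h\in\Z}\nu_h$. The last sum is
nonnegative, being a limit of variances. Also $\Var\xi>0$, because $\xi$ is an integer
with mean in $(0,1)$. \qed

\subsection{Proof of Theorem \ref{thm:fixed}}\label{app:fixed}

The vector $\mathcal Y_t$ is a function of $Y_t,\dots,Y_{t+k_0}$ and belongs to
$\mathbb L^\beta$. By \eqref{davydov} and \eqref{rho},
$\|\Cov(\mathcal Y_0,\mathcal Y_h)\|\le K\rho^{|h|}$. So the series
$\mathfrak S_{k_0}$ converges absolutely, and its first entry $\sum_h\gamma(h)$ is
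positive. Lemma \ref{lem:clt} applies to $W_{n,t}=a'(\mathcal Y_t-\mu)$ for every
$a\in\R^3$, and the Cram\'er--Wold device gives \eqref{cltvec}.

Under $\mathbf{(A3)_1}$ we have $\chi_{k_0-1}=0$, so
$\gamma(k_0)=\lambda_0\gamma(k_0-1)$ by \eqref{gamma}. Thus
$\varphi(\mu)=(\lambda_0,m_0)'$. A strongly mixing stationary sequence is ergodic, so
the estimators converge almost surely. Their asymptotic normality follows from
\eqref{cltvec} by the delta method. \qed

\subsection{Proof of Proposition \ref{prop:grow}}\label{app:grow}

Write $l=l_n$ and $W_{n,t}:=X_tX_{t+l}-\gamma(l)$. Substituting $Y_t=X_t+C_1$ gives
\begin{equation}\label{center}
\hat\gamma_n(l)-\gamma(l)=\frac1n\sum_{t=1}^nW_{n,t}-(\bar Y_n-C_1)^2
+\frac{C_1}n\sum_{t=1}^l(X_{n+t}-X_t).
\end{equation}
The last two terms are $\mathrm O(l/n)=\mathrm o(n^{-1/2})$ in $\mathbb L^1$. The
$W_{n,t}$ are bounded in $\mathbb L^\beta$. It therefore suffices to check the
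conditions of Lemma \ref{lem:clt}, with $c(h)=\gamma(h)^2$, for the even sequence
\[
c_n(h)=\E(X_0X_lX_hX_{h+l})-\gamma(l)^2 .
\]
If $h\ge2l$, cut between the times $l$ and $h$. Then \eqref{cut} gives
$|c_n(h)|\le K\rho^{h-l}\le K\rho^{h/2}$.

If $0\le h<2l$, cut just after the centered factor $X_0$. The other three times are at
least $h/2$, so $|c_n(h)|\le K\rho^{h/2}+K\rho^{2l}\le K\rho^{h/2}$.

Thus $\sup_n|c_n(h)|$ is summable. For fixed $h\ge0$ and $l\ge h$, a cut between $h$
and $l$ gives
\[
c_n(h)-\gamma(h)^2=\Cov(X_0X_h,\,X_lX_{l+h})-\gamma(l)^2
=\mathrm O(\rho^{\,l-h})\longrightarrow0 . \tag*{\qed}
\]

\subsection{Proofs of Theorems \ref{thm:L2} and \ref{thm:exp}}\label{app:main}

Throughout, $n$ is large, $k=k_n$ and $\hat\gamma=\hat\gamma_n(k+1)$. Put
\[
\delta_n:=\frac1{\sqrt n\,\lambda_0^k},\qquad
\Delta_n:=\frac{\hat\gamma}{\gamma(k+1)}-1
=-\frac{\delta_n}{\Xi_k}\,\sqrt n\,\big(\hat\gamma-\gamma(k+1)\big),
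\]
where the last equality comes from \eqref{gamma}. By {\bf (A5)} and \eqref{kn} we have
$\delta_n\le n^{-\eta}$, with $\eta:=1/2+c\ln\lambda_->0$. Since $\Xi_k\to\Xi\neq0$,
Proposition \ref{prop:grow} gives
\begin{equation}\label{Delta}
\E|\Delta_n|\le K\delta_n,\qquad \Delta_n/\delta_n\tod\mathcal N(0,\sigma).
\end{equation}

\paragraph{$\diamond$ Step 1: the estimator is bounded}
Let $a_k:=K_m\lambda_-^k/2$. If $\hat S_n\ne0$, then $0<|\hat\gamma|\le K$, because $G$
has compact support. If $|\hat\gamma|\ge a_k$, it follows that
$|\ln|\hat\gamma||\le Kk$. Otherwise $|\hat\gamma|=a_kx$ with $0<x<1$, and
$\varpi(x)|\ln(a_kx)|\le|\ln a_k|+Kx|\ln x|\le Kk$. In all cases $|\hat S_n|\le K$.

\paragraph{$\diamond$ Step 2: the regularization is rarely active}
We have $\gamma(0)>0$, since $\Xi\ne0$. So $C_1<\|Y_0\|_2\le C_Y$, and we may fix
$C\in(C_1,C_Y)$. Let
\[
A_n:=\{|\Delta_n|\le1/4,\ \bar Y_n\le C\}.
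\]
The inequalities of Markov and Chebyshev give $\PP(A_n^c)\le K\delta_n+K/n\le K\delta_n$.
On $A_n$, we have $0\le\bar Y_n\le C_Y$ and
\[
0\le\bar Y_{k+1,n}=\bar Y_n^2+\hat\gamma\le C^2+\tfrac54|\gamma(k+1)|\le C_Y^2,
\qquad |\hat\gamma|\ge\tfrac34\lambda_0^k|\Xi_k|\ge a_k .
\]
The three factors involving $G$ and $\varpi$ are then equal to $1$, so \eqref{gamma}
yields
\begin{equation}\label{key}
R_n:=\hat S_n-\ln\lambda_0-\frac{\ln|\Xi_k|}k=\frac{\ln(1+\Delta_n)}k
\qquad\text{on }A_n .
\end{equation}

\paragraph{$\diamond$ Step 3: proof of Theorem \ref{thm:L2}}
We have $R_n^2\le K|\Delta_n|$ on $A_n$, and $R_n^2\le K$ everywhere by Step 1. Hence
\[
\E R_n^2\le K\,\E|\Delta_n|+K\,\PP(A_n^c)\le Kn^{-\eta}.
\]
Thus $kR_n\to0$ in $\mathbb L^2$, which gives $k(\hat S_n-\ln\lambda_0)\to\ln|\Xi|$ in
$\mathbb L^2$. The remaining claims follow, because $\bar Y_n\to m_0/(1-\lambda_0)$ in
probability.

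\paragraph{$\diamond$ Step 4: proof of Theorem \ref{thm:exp}}
Define $Z_n$ by the equality in \eqref{expansion}. By \eqref{key},
\[
Z_n=\frac{\ln(1+\Delta_n)}{\delta_n}+\frac{\ln|\Xi_k/\Xi|}{\delta_n}
\qquad\text{on }A_n,
\]
and $\PP(A_n)\to1$. By \eqref{Delta} and the delta method, the first term converges in
distribution to $\mathcal N(0,\sigma)$. By \eqref{tail},
$|\Xi_k-\Xi|\le K(\zeta/\lambda_0)^k$. So the second term is
$\mathrm O(\sqrt n\,\zeta^k)=\mathrm O(n^{1/2+c\ln\zeta})$, which tends to $0$. \qed

\subsection{Proofs of the formulas in Remarks \ref{rem:Xi} and \ref{rem:var}}
\label{app:rem}

These formulas are not used above. They serve only for the comparison with BR.

From \eqref{AR},
$(1-\lambda_0^2)\gamma(h)=\sum_{j\in\Z}\lambda_0^{|h-j|}\Cov(e_0,e_j)$. We have
$\lambda_0^{|h-j|-h}\le\lambda_0^{-j}$, with equality for $h\ge j$. Dominated
convergence in $\Xi=-\lambda_0\lim_{h\to\infty}\lambda_0^{-h}\gamma(h)$ gives
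\eqref{Xi}.

Now let $l=k_n+1$, and let $W_{n,t}$ be as in Appendix \ref{app:grow}. As in
\eqref{center},
\[
\sum_{t=1}^n(Y_tY_{t+l}-u_{k_n})=\sum_{t=1}^nW_{n,t}+2C_1\sum_{t=1}^nX_t
+\mathrm O_{\mathbb L^2}(l).
\]
Divided by $n$, the variances of the two sums on the right tend to $\tau^2$ and
$\Gamma$. For their covariance, note that $\E(X_0W_{n,h})=\E(X_0X_hX_{h+l})$. One of
the two gaps between these three times is at least $\max(|h|,l)/2$, and a cut there
isolates a centered factor. By \eqref{cut},
\[
\sum_{h\in\Z}|\E(X_0W_{n,h})|\le K\sum_{h\in\Z}\rho^{\max(|h|,l)/2}\longrightarrow0 .
\]
So the covariance of the two sums is $\mathrm o(n)$, and \eqref{Sigma} follows. \qed

\begin{thebibliography}{99}

\bibitem[Al-Osh and Alzaid(1987)]{AOA87}
Al-Osh, M.A., Alzaid, A.A. (1987). First-order integer-valued autoregressive (INAR(1))
process. \emph{J. Time Ser. Anal.} 8, 261--275.

\bibitem[Bartlett(1946)]{B46}
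Bartlett, M.S. (1946). On the theoretical specification and sampling properties of
autocorrelated time-series. \emph{Suppl. J. Roy. Statist. Soc.} 8, 27--41.

\bibitem[Bernstein(1927)]{B27}
Bernstein, S. (1927). Sur l'extension du th\'eor\`eme limite du calcul des
probabilit\'es aux sommes de quantit\'es d\'ependantes. \emph{Math. Ann.} 97, 1--59.

\bibitem[Boubacar Ma\"{\i}nassara and Rabehasaina(2024)]{BR24}
Boubacar Ma\"{\i}nassara, Y., Rabehasaina, L. (2024). Estimation of subcritical Galton
Watson processes with correlated immigration. arXiv:2404.12137.

\bibitem[Davydov(1968)]{D68}
Davydov, Yu.A. (1968). Convergence of distributions generated by stationary stochastic
processes. \emph{Theory Probab. Appl.} 13, 691--696.

\bibitem[Francq and Zako\"{\i}an(2005)]{FZ05}
Francq, C., Zako\"{\i}an, J.-M. (2005). A central limit theorem for mixing triangular
arrays of variables whose dependence is allowed to grow with the sample size.
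\emph{Econometric Theory} 21, 1165--1171.

\bibitem[Herrndorf(1984)]{H84}
Herrndorf, N. (1984). A functional central limit theorem for weakly dependent sequences
of random variables. \emph{Ann. Probab.} 12, 141--153.

\bibitem[Keenan(1997)]{K97}
Keenan, D.M. (1997). A central limit theorem for $m(n)$ autocovariances.
\emph{J. Time Ser. Anal.} 18, 61--78.

\bibitem[Kevei and Wiandt(2021)]{KW21}
Kevei, P., Wiandt, P. (2021). Moments of the stationary distribution of subcritical
multitype Galton--Watson processes with immigration. \emph{Statist. Probab. Lett.} 173.
arXiv:2002.08848.

\bibitem[Klimko and Nelson(1978)]{KN78}
Klimko, L.A., Nelson, P.I. (1978). On conditional least squares estimation for
stochastic processes. \emph{Ann. Statist.} 6, 629--642.

\bibitem[Lovas(2024)]{L24}
Lovas, A. (2024). Transition of $\alpha$-mixing in random iterations with applications
in queuing theory. arXiv:2410.05056.

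\bibitem[Loynes(1962)]{L62}
Loynes, R.M. (1962). The stability of a queue with non-independent inter-arrival and
service times. \emph{Proc. Cambridge Philos. Soc.} 58, 497--520.

\bibitem[Truquet(2023)]{T23}
Truquet, L. (2023). Strong mixing properties of discrete-valued time series with
exogenous covariates. \emph{Stochastic Process. Appl.} 160, 294--317. arXiv:2112.03121.

\bibitem[Venkataraman(1982)]{V82}
Venkataraman, K.N. (1982). A time series approach to the study of the simple
subcritical Galton--Watson process with immigration. \emph{Adv. Appl. Probab.} 14,
1--20.

\bibitem[Wu(2009)]{W09}
Wu, W.B. (2009). An asymptotic theory for sample covariances of Bernoulli shifts.
\emph{Stochastic Process. Appl.} 119, 453--467.

\end{thebibliography}
\end{document}
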